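\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pt}{\partial_t}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dx}{\,\d x}
\newcommand{\dt}{\,\d t}
\newcommand{\dz}{\,\d z}

\begin{document}

\title[Stabilization on Zoll Surfaces of Revolution]{An Elementary Proof of the
Stabilization of Damped Waves on Zoll Surfaces of Revolution}
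\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Zhu proved that on a Zoll surface of revolution, damping on the upper
hemi-surface makes the energy of waves decay exponentially, although the equator
is a geodesic that misses the damped region. We give a short and direct proof of
this theorem. For each rotational Fourier mode, we differentiate the energy
function of the associated ordinary differential equation, and conclude by
comparing the first two moments of the distance to the equator. The argument
needs no microlocal analysis, no spectral asymptotics and no passage to a limit
operator. It does not use the periodicity of the geodesic flow either, and so
applies to every sphere of revolution whose profile has a single, non-degenerate,
critical point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem of Stabilization and Main Result}

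Let $(M,g)$ be a closed connected Riemannian manifold with Laplace-Beltrami
operator~$\Delta$, and let $0\le a\in L^\infty(M)$. We are interested in the damped
wave equation
\begin{equation}
\label{eq:wave}
\begin{cases}
\pt^2u-\Delta u+a\,\pt u=0,\\
(u,\pt u)|_{t=0}\in H^1(M)\times L^2(M).
\end{cases}
\end{equation}
This problem is well posed in $C(\R,H^1(M))\cap C^1(\R,L^2(M))$, and the energy
$E(u,t)=\frac12\|\nabla u(t)\|_{L^2}^2+\frac12\|\pt u(t)\|_{L^2}^2$ obeys
\begin{equation}
\label{eq:dissipation}
E(u,T)+\int_0^T\!\!\int_M a|\pt u|^2\dx\dt=E(u,0).
\end{equation}
The damping $a$ is said to \emph{strongly stabilize}~\eqref{eq:wave} if there are
$C,\beta>0$ such that
\[
E(u,T)\le Ce^{-\beta T}E(u,0)\quad\text{for all solutions $u$ and all $T\ge0$.}
\]

For continuous~$a$, this property is equivalent to the geometric control condition
of Rauch-Taylor~\cite{R-T} and Bardos-Lebeau-Rauch~\cite{B-L-R}: every geodesic
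meets $\{a>0\}$. For discontinuous~$a$, a geodesic may run along the edge of the
damped region, and the situation is more delicate. The basic example, due to
Lebeau~\cite{Lebeau} after an idea of Rauch, is a hemisphere of the round sphere,
whose indicator function is strongly stabilizing. Burq-G\'erard~\cite{B-G} settled
the case of polygonal dampings on two-dimensional tori and conjectured a general
criterion; see Jaye-Sethi~\cite{J-S} for recent progress on the torus.

Zhu~\cite{Zhu} carried Lebeau's example over to \emph{Zoll surfaces of revolution},
that is, two-dimensional spheres~$\Sigma$ with a smooth rotation invariant metric
whose geodesic flow is periodic. The longest parallel of~$\Sigma$ is the
\emph{equator}. It separates two open \emph{hemi-surfaces}, denoted by~$\Sigma^\pm$.

\begin{thm}[Zhu]
\label{thm:Zhu}
On every Zoll surface of revolution, the damping $a=1_{\Sigma^+}$ strongly
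stabilizes~\eqref{eq:wave}.
\end{thm}

The purpose of this paper is to give a simpler proof. We work with smooth
spheres of revolution whose metric reads, away from the two poles $z=\pm1$,
\begin{equation}
\label{eq:metric}
g=\frac{p(z)^2}{1-z^2}\,\d z^2+(1-z^2)\,\d\varphi^2,
\qquad (z,\varphi)\in{}]{-1},1[{}\times\S^1,
\end{equation}
where $p$ is smooth and $0<\inf p\le\sup p<\infty$. The equator is then $\{z=0\}$,
and $\Sigma^\pm=\{\pm z>0\}$. Up to a dilation, all Zoll surfaces of revolution are
of this form (see Section~\ref{sec:geometry}).

\begin{thm}
\label{thm:main}
Let $\Sigma$ be a sphere of revolution with metric~\eqref{eq:metric}. If
$a\in L^\infty(\Sigma)$ and $a\ge\delta1_{\Sigma^+}$ for some $\delta>0$, then $a$
strongly stabilizes~\eqref{eq:wave}.
\end{thm}

\begin{rem}
\label{rem:band}
It is noted in~\cite{Zhu} that, in Theorem~\ref{thm:Zhu}, damping on a thin band on
one side of the equator is enough. The same is true here: $\Sigma^+$ may be replaced
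by $\{0<z<\eta\}$ for any $0<\eta<1$. This is proved in Appendix~\ref{sec:band}.
\end{rem}

\subsection{Strategy of Proof}

\subsubsection{Earlier Arguments}

The only previous proof of Theorem~\ref{thm:Zhu} that we know is the original one.
It uses the clustering of the spectrum of a Zoll manifold to replace $-\Delta$ by
an operator with explicit eigenvalues, and returns to $-\Delta$ by compactness and
unique continuation. Semiclassical measures confine a possible counterexample to
the equator. After separation of variables and Lithner-Agmon estimates, two energy
regimes remain. They are excluded, under two different scalings, by the parity of
Hermite functions and by a second semiclassical measure.

The closest later work is that of Liu-Lu-Zhang~\cite[Section~3]{L-L-Z}, on the
analogous problem for $\partial_x^2+(1+x^2)\partial_y^2$ in a rectangle, damped on one
side of $x=0$. They argue by contradiction from a resolvent criterion and
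distinguish three regimes. Bounded frequencies are treated by compactness, and
transversal modes by multiplier identities. Modes concentrating on $x=0$ are
rescaled, truncated, and compared with their mirror images through the propagator
of the harmonic oscillator.

In both papers, the decisive step is the reflection symmetry of a model operator.
We replace it by an exact identity on the surface itself, which needs no symmetry
between the two sides and handles all these regimes together.

\subsubsection{Proof of Theorem~\ref{thm:main}}

There are three steps.

\smallskip\noindent\textbf{Step 1.}
By a Fourier transform in time, reduce the theorem to an estimate for the Helmholtz
equation $(\Delta+\lambda^2)v=f$.

\smallskip\noindent\textbf{Step 2.}
By a Fourier series in~$\varphi$, reduce that estimate to the case
$v=w(z)e^{ik\varphi}$.

\smallskip\noindent\textbf{Step 3.}
Compare moments. To see the idea, let $v$ be a normalized eigenfunction with
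$\lambda>0$, and let $L=(1-k^2/\lambda^2)^{1/2}$, so that $\pm L$ are the turning
points of the equation for~$w$. We will find that
\[
\int z^2|w|^2\dz\lesssim L^2,\qquad
\int z|w|^2\dz=0,\qquad
\int|z||w|^2\dz\gtrsim L.
\]
The first relation is a consequence of Green's formula. The other two come from
differentiating the energy function of the equation for~$w$. By the Cauchy-Schwarz
inequality,
\[
L\lesssim\int|z||w|^2\dz=2\int_{z>0}z|w|^2\dz\lesssim L\,\|w\|_{L^2(z>0)},
\]
and $L$ cancels, however small it is. The same computation tolerates a source
term~$f$.

\smallskip
The ingredients are not new. Step~1 is a classical reduction (see Liu~\cite{Liu} and
the appendix of~\cite{B-G}), which we reprove by the method of
Burq-Zworski~\cite{B-Z} and Miller~\cite{Miller}. Step~2, and the aim of balancing
the mass across the equator, come from~\cite{Zhu}. The energy function is a
standard tool for Sturm-Liouville equations, akin to Sonin's
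function~\cite[Section~7.31]{Szego}, and it is used in~\cite{L-L-Z} for the
transversal modes. The vanishing of the first moment is Ehrenfest's observation
that a stationary state feels no mean force. Our contribution is the way they are
combined in Step~3.

\section{Proof of Theorems~\ref{thm:Zhu} and~\ref{thm:main}}

\subsection{Geometry of Zoll Surfaces of Revolution}
\label{sec:geometry}

As in~\cite{Zhu}, we start from the classical normal
form~\cite[Corollary~4.16]{Besse}. After multiplication by a constant, the metric
of a Zoll surface of revolution is
\[
(1+h(\cos\theta))^2\,\d\theta^2+\sin^2\theta\,\d\varphi^2,\qquad 0<\theta<\pi,
\]
where $h:[-1,1]\to{}]{-1},1[$ is smooth and odd, and $h(1)=0$. Taking
$z=\cos\theta$ and $p=1+h$ gives~\eqref{eq:metric}. The form~\eqref{eq:metric} is
preserved by $z\mapsto-z$, so it does not matter which hemi-surface is called the
upper one. Moreover, if $u$ solves~\eqref{eq:wave} for the metric $c^2g$ and the
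damping~$a$, then $u(c\,\cdot)$ solves it for $g$ and~$ca$. Hence
Theorem~\ref{thm:main} contains Theorem~\ref{thm:Zhu}.

\begin{rem}
More generally, let $\d\ell^2+r(\ell)^2\d\varphi^2$ be a smooth metric on the sphere
such that $r$ has a single critical point~$\ell_0$, with $r(\ell_0)=1$ and
$r''(\ell_0)<0$. Then $z=\operatorname{sgn}(\ell-\ell_0)\sqrt{1-r^2}$ is a smooth
coordinate away from the poles, in which \eqref{eq:metric} holds with $p=-z/r'$.
This function is smooth and positive, and tends to~$1$ at the poles.
\end{rem}

For the metric~\eqref{eq:metric}, the area element is $p\dz\,\d\varphi$. In terms of
the vector field $D=(1-z^2)p^{-1}\partial_z$, we have
\begin{equation}
\label{eq:Laplacian}
\Delta=\frac{D^2+\partial_\varphi^2}{1-z^2},\qquad
|\nabla v|^2=\frac{|Dv|^2+|\partial_\varphi v|^2}{1-z^2}.
\end{equation}

\subsection{Reduction to Observability of Quasimodes}

In this section $M$ is any closed connected manifold.

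\begin{defn}
An open set $\omega\subset M$ \emph{observes quasimodes} if there is $C>0$ such that,
for all $\lambda\ge0$ and $v\in H^2(M)$,
\begin{equation}
\label{eq:obs}
\|v\|_{L^2(M)}\le C\Big(\|v\|_{L^2(\omega)}
+\frac{1}{1+\lambda}\|(\Delta+\lambda^2)v\|_{L^2(M)}\Big).
\end{equation}
\end{defn}

\begin{prop}
\label{prop:reduction}
Suppose that $\omega$ observes quasimodes, and that $a\in L^\infty(M)$ satisfies
$a\ge\delta1_\omega$ with $\delta>0$. Then $a$ strongly stabilizes~\eqref{eq:wave}.
\end{prop}

\begin{proof}
Let $u$ be a solution and $T\ge1$. Implicit constants are independent of $u$
and~$T$. Choose $\chi\in C_c^\infty(]0,T+1[)$ with $0\le\chi\le1$ and $\chi=1$ on
$[1,T]$, such that $\chi'$ and $\chi''$ are bounded independently of~$T$. The function
$y=\chi\pt u$ satisfies, in the sense of distributions,
\[
(\pt^2-\Delta)y=\pt G_1+G_0,\qquad
G_1=(2\chi'-a\chi)\pt u,\quad G_0=(a\chi'-\chi'')\pt u.
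\]
Its Fourier transform in time thus solves
$-(\Delta+\tau^2)\hat y(\tau)=i\tau\hat G_1(\tau)+\hat G_0(\tau)\in L^2(M)$, and in
particular $\hat y(\tau)\in H^2(M)$. We apply~\eqref{eq:obs} with $\lambda=|\tau|$,
square, and integrate in~$\tau$. By Plancherel's theorem,
\begin{align*}
\int_1^T\|\pt u\|_{L^2}^2\dt
&\lesssim\int_\R\big(\|y\|_{L^2(\omega)}^2+\|G_1\|_{L^2}^2+\|G_0\|_{L^2}^2\big)\dt\\
&\lesssim\int_0^{T+1}\!\!\int_Ma|\pt u|^2\dx\dt
+\int_{[0,1]\cup[T,T+1]}\|\pt u\|_{L^2}^2\dt .
\end{align*}
By~\eqref{eq:dissipation}, it follows that
$\int_0^T\|\pt u\|_{L^2}^2\dt\lesssim E(u,0)$.

Now let $u^\perp$ be $u$ minus its mean over~$M$, so that
$\|u^\perp\|_{L^2}\lesssim\|\nabla u\|_{L^2}$ by Poincar\'e's inequality. The equation
gives
\[
\frac{\d}{\d t}\Re(\pt u,u^\perp)_{L^2}
=\|\pt u^\perp\|_{L^2}^2-\|\nabla u\|_{L^2}^2-\Re(a\pt u,u^\perp)_{L^2}
\le C\|\pt u\|_{L^2}^2-\tfrac12\|\nabla u\|_{L^2}^2.
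\]
Since $|(\pt u,u^\perp)_{L^2}|\lesssim E(u,0)$ for $t\ge0$, integration yields
$\int_0^T\|\nabla u\|_{L^2}^2\dt\lesssim E(u,0)$. Altogether,
\[
T\,E(u,T)\le\int_0^TE(u,t)\dt\lesssim E(u,0).
\]
So there is a fixed time within which every solution loses half of its energy, and
exponential decay follows by iteration.
\end{proof}

\subsection{Observability of Quasimodes}

By Proposition~\ref{prop:reduction}, Theorem~\ref{thm:main} is a consequence of the
following statement.

\begin{prop}
\label{prop:obs}
For the metric~\eqref{eq:metric}, the hemi-surface $\Sigma^+$ observes quasimodes.
\end{prop}

From now on, all constants depend only on~$\Sigma$.

\subsubsection{Reduction to One Dimension}

Small values of $\lambda$ are immediate. By the inequality of Poincar\'e and Green's
formula,
\[
\|v\|_{L^2}^2\le C\big(\|v\|_{L^2(\Sigma^+)}^2+\|\nabla v\|_{L^2}^2\big)
\le C\big(\|v\|_{L^2(\Sigma^+)}+\|(\Delta+\lambda^2)v\|_{L^2}
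+\lambda^2\|v\|_{L^2}\big)\|v\|_{L^2}.
\]
This implies~\eqref{eq:obs} for $\lambda\le\lambda_0:=(2C)^{-1/2}$. We therefore
assume that $\lambda\ge\lambda_0$.

By density we may take $v\in C^\infty(\Sigma)$. The Fourier components of $v$ in
$\varphi$ are weighted averages of rotations of~$v$, so they are smooth on all
of~$\Sigma$. The decomposition commutes with~$\Delta$, and is orthogonal both in
$L^2(\Sigma)$ and in $L^2(\Sigma^+)$. It is thus enough to prove~\eqref{eq:obs},
uniformly in $k\in\Z$, when
\[
v=w(z)e^{ik\varphi}\in C^\infty(\Sigma),\qquad
(\Delta+\lambda^2)v=f(z)e^{ik\varphi}.
\]
By~\eqref{eq:Laplacian}, the functions $w$, $Dw$ and $f$ are bounded on $]{-1},1[$, and
\begin{equation}
\label{eq:ode}
D^2w+(\lambda^2-k^2-\lambda^2z^2)\,w=(1-z^2)f.
\end{equation}
We write
\[
\|w\|^2=\int_{-1}^1|w|^2p\dz,\qquad \|w\|_+^2=\int_0^1|w|^2p\dz,\qquad
\mu=\sqrt{\max(\lambda^2-k^2,0)}.
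\]
These norms are equivalent to the unweighted ones. As $\lambda\ge\lambda_0$, what we
have to show is
\begin{equation}
\label{eq:goal}
\lambda\|w\|\lesssim\lambda\|w\|_++\|f\|.
\end{equation}

\subsubsection{The Second Moment}

\begin{lem}
\label{lem:second}
There is a constant $C_0$ such that either $\lambda\|w\|\le2C_0\|f\|$, or $\mu>0$ and
\begin{equation}
\label{eq:second}
Q:=\|Dw\|^2+\lambda^2\|zw\|^2\le4\mu^2\|w\|^2.
\end{equation}
\end{lem}

\begin{proof}
Green's formula for $v$ on~$\Sigma$, together with~\eqref{eq:Laplacian}, gives
\[
\int_{-1}^1\frac{|Dw|^2+k^2|w|^2}{1-z^2}\,p\dz\le\lambda^2\|w\|^2+\|f\|\|w\|.
\]
Since $(1-z^2)^{-1}\ge1+z^2$, the left side is at least
$\|Dw\|^2+k^2\|w\|^2+k^2\|zw\|^2$. Therefore
\begin{equation}
\label{eq:Green}
Q\le(\lambda^2-k^2)\big(\|w\|^2+\|zw\|^2\big)+\|f\|\|w\|
\le2\mu^2\|w\|^2+\|f\|\|w\|.
\end{equation}
The last term is absorbed by means of the uncertainty principle. Integrating
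\[
\big(z(1-z^2)|w|^2\big)'=(1-3z^2)|w|^2+2zp\Re(\bar w\,Dw)
\]
over $]{-1},1[$, we get $\|w\|^2\lesssim\|zw\|^2+\|zw\|\|Dw\|$. As
$\lambda\ge\lambda_0$, this implies $\lambda\|w\|^2\le C_0Q$ for some
constant~$C_0$. If $\lambda\|w\|>2C_0\|f\|$, then $\|f\|\|w\|<Q/2$, and
\eqref{eq:Green} yields $0<Q\le4\mu^2\|w\|^2$.
\end{proof}

\subsubsection{The First Moment}

\begin{lem}
\label{lem:first}
If $\mu>0$, then
\begin{equation}
\label{eq:first}
\lambda\mu\int_{-1}^1|w|^2\dz\le8\lambda^2\int_0^1z|w|^2\dz+8\|f\|\|Dw\|.
\end{equation}
\end{lem}

\begin{proof}
Here $\mu^2=\lambda^2-k^2$. Define
\[
F(z)=|Dw|^2+(\mu^2-\lambda^2z^2)|w|^2,\qquad
J=\lambda^2\int_{-1}^1|z||w|^2\dz+\|f\|\|Dw\|.
\]
By~\eqref{eq:Laplacian}, $|F|\le(1-z^2)(|\nabla v|^2+\lambda^2|v|^2)$, so $F$ tends to
zero at $z=\pm1$. By~\eqref{eq:ode},
\begin{equation}
\label{eq:key}
F'=-2\lambda^2z|w|^2+2p\Re(f\,\overline{Dw}).
\end{equation}
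We use this identity twice.

First, $\int_{-1}^1F'\dz=0$, whence
$\lambda^2\big|\int_{-1}^1z|w|^2\dz\big|\le\|f\|\|Dw\|$. Writing
$|z|=2\max(z,0)-z$, we obtain
\begin{equation}
\label{eq:J}
J\le2\lambda^2\int_0^1z|w|^2\dz+2\|f\|\|Dw\|.
\end{equation}

Second, $F\le\frac12\int_{-1}^1|F'|\dz\le J$ everywhere, because $F$ vanishes at both
ends. On the interval $|z|\le\mu/(2\lambda)$ we thus have
$\frac34\mu^2|w|^2\le F\le J$. Outside this interval, $1\le2\lambda|z|/\mu$. Hence
\[
\int_{-1}^1|w|^2\dz
\le\frac{\mu}{\lambda}\cdot\frac{4J}{3\mu^2}
+\frac{2\lambda}{\mu}\int_{-1}^1|z||w|^2\dz
\le\frac{4J}{\lambda\mu}.
\]
Together with~\eqref{eq:J}, this proves~\eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
In the first case of Lemma~\ref{lem:second}, the estimate~\eqref{eq:goal} already
holds. In the second case, we use successively~\eqref{eq:first}, the Cauchy-Schwarz
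inequality and~\eqref{eq:second}:
\[
\lambda\mu\|w\|^2\lesssim\lambda^2\|zw\|\|w\|_++\|f\|\|Dw\|
\le2\mu\|w\|\big(\lambda\|w\|_++\|f\|\big).
\]
Division by $\mu\|w\|$ gives~\eqref{eq:goal}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of
Theorem~\ref{thm:Zhu}.

\appendix

\section{Damping on a Half-Neighborhood of the Equator}
\label{sec:band}

Remark~\ref{rem:band} follows from Proposition~\ref{prop:reduction} and the next
result.

\begin{prop}
For the metric~\eqref{eq:metric} and $0<\eta<1$, the band $\omega=\{0<z<\eta\}$
observes quasimodes.
\end{prop}

\begin{proof}
Changing $z$ into $-z$ in Proposition~\ref{prop:obs} shows that $\Sigma^-$ observes
quasimodes as well. Let $\psi=\psi(z)$ be smooth, with values in $[0,1]$, equal to~$1$
for $z\le\eta/3$ and to~$0$ for $z\ge2\eta/3$. Let $v\in H^2(\Sigma)$ and
$f=(\Delta+\lambda^2)v$. Apply~\eqref{eq:obs} to $\psi v$ with the set~$\Sigma^+$, and
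to $(1-\psi)v$ with the set~$\Sigma^-$, on which this function vanishes. The sum of
the two estimates is
\[
\|v\|_{L^2}\lesssim\|v\|_{L^2(\omega)}
+\frac{1}{1+\lambda}\big(\|f\|_{L^2}
+\|2\nabla\psi\cdot\nabla v+v\Delta\psi\|_{L^2}\big),
\]
where the constants now also depend on~$\eta$. Take a real
$\zeta\in C_c^\infty(\omega)$ equal to~$1$ on the support of~$\nabla\psi$. Integration
by parts gives
\[
\|\zeta\nabla v\|_{L^2}^2
=\int_\Sigma\Big(\big(\lambda^2\zeta^2+\tfrac12\Delta(\zeta^2)\big)|v|^2
-\zeta^2\Re(f\bar v)\Big)\dx
\lesssim(1+\lambda)^2\|v\|_{L^2(\omega)}^2+\|f\|_{L^2}^2.
\]
Consequently $\|2\nabla\psi\cdot\nabla v+v\Delta\psi\|_{L^2}
\lesssim(1+\lambda)\|v\|_{L^2(\omega)}+\|f\|_{L^2}$, and~\eqref{eq:obs} follows.
\end{proof}

\end{document}
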